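\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\PURE}{\textnormal{\textsc{Pure-Circuit}}}
\newcommand{\NOR}{\textnormal{\textsc{Nor}}}
\newcommand{\PURIFY}{\textnormal{\textsc{Purify}}}
\newcommand{\val}[1]{\mathbf{x}[#1]}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\tr}[1]{\left[#1\right]_0^1}
\newcommand{\cl}[1]{\left[#1\right]_{1/2}^1}

\title{The Complexity of Multiplayer Colonel Blotto Games\\ with Two Resources per Player}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
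We determine the smallest budget at which discrete multiplayer Colonel Blotto games with player-specific values and uniform tie-breaking become hard to solve.
Bichler and Ghosh showed that the problem is tractable with one resource per player and PPAD-hard with three, and they asked what happens with two.
We prove that two resources suffice for hardness.
Computing a $(1/1400)$-well-supported Nash equilibrium is PPAD-complete, even if no player values more than three battlefields.
Combined with the recent PCP theorem for PPAD, the reduction also gives PPAD-completeness for ordinary $\eps_0$-Nash equilibria, for a constant $\eps_0>0$.
We further show that, with two resources, computing an exact equilibrium is FIXP-complete and deciding whether a pure equilibrium exists is NP-complete.
Finally, some of these games have rational values but no rational equilibrium, which answers a second question of Bichler and Ghosh.
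\end{abstract}

\section{Introduction}

In a Colonel Blotto game, each player divides a fixed budget among several battlefields and collects her values for those on which she outspends everyone else.
The game goes back to Borel~\cite{borel} and to Gross and Wagner~\cite{gross}, and it is a standard model for campaigns, advertising, and security.
We consider the discrete game, in which resources are indivisible and tied players receive equal shares.

For two players who agree on the battlefield values, linear programming finds an equilibrium in polynomial time~\cite{ahmadinejad,behnezhad}.
Bichler and Ghosh~\cite{BGa} showed that the situation is different for many players with player-specific values.
With three resources per player, it is PPAD-hard to compute a $\delta$-well-supported Nash equilibrium (WSNE) for a constant $\delta$ of order $10^{-6}$.
The same holds for a $(c/n)$-approximate Nash equilibrium (NE), where $n$ is the number of players and $c>0$ is a constant.
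They later used the PCP theorem for PPAD~\cite{pcp} to replace $c/n$ by a constant, again with three resources~\cite[Theorem~1.4]{BGb}.
With one resource per player, a pure NE can be found in polynomial time~\cite{BGa}.
The remaining budget, two, was posed as an open problem in~\cite{BGa}.

Our main result settles this case.
When every player has exactly two resources, computing a $(1/1400)$-WSNE is PPAD-complete (Theorem~\ref{thm:wsne}), and so is computing an $\eps_0$-NE for some constant $\eps_0>0$ (Theorem~\ref{thm:ne}).
The budget cannot be lowered unless PPAD has polynomial-time algorithms.
The hard games are sparse: each player values at most three battlefields, and each battlefield is valued by at most seven players.
Players are nevertheless free to send resources anywhere.
Theorem~\ref{thm:ne} is our only result that relies on the preprint~\cite{pcp}.
Without it, we obtain hardness of $n^{-\gamma}$-NE for every fixed $\gamma>0$ (Corollary~\ref{cor:poly}).

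The difficulty is to store a bit in two resources.
The reduction of~\cite{BGa} stores it in the choice between the allocations $(2,1)$ and $(1,2)$.
The larger entry displaces other players, while the smaller entry keeps the player sensitive to competition.
A player with two resources cannot do both at once.
We instead store the bit in the choice between splitting the budget and concentrating it, and we arrange that the two choices concern different battlefields.

Two resources also suffice for the full complexity of exact equilibria.
We show that computing an exact NE is FIXP-complete (Theorem~\ref{thm:fixp}).
Bichler and Ghosh~\cite[Section~5]{BGa} gave a game with an isolated irrational equilibrium and asked whether a rational Blotto game can have no rational equilibrium at all.
It can, and any algebraic degree can be forced (Corollary~\ref{cor:algebraic}).
In addition, the existence of a pure NE, which is guaranteed with one resource, is NP-complete to decide with two (Corollary~\ref{cor:pure}).

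Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:overview} outlines the constructions.
Sections~\ref{sec:hard} and~\ref{sec:exact} treat approximate and exact equilibria, respectively.

\subsection{Related Work}

The closest works are the two papers of Bichler and Ghosh~\cite{BGa,BGb}.
Besides the three-resource result above, \cite{BGb} proves hardness at inverse-polynomial accuracy for two players with player-specific values and for three players with common values.
Pollatos and Kontogiannis~\cite{PK} had earlier proved such hardness for five players with player-specific values.
These results fix the number of players but not the budgets.
For constant accuracy, \cite{BGb} gives a polynomial-time algorithm whenever the number of players is constant or the values are common.
Thus Theorems~\ref{thm:wsne} and~\ref{thm:ne} need both a growing number of players and player-specific values.
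To our knowledge, hardness with two resources was not known at any accuracy, and FIXP-hardness was not known for any budget.

Several of our ingredients have precursors in~\cite{BGa}.
That paper also reduces from the \PURE{} problem of Deligkas, Fearnley, Hollender, and Melissourgos~\cite{pure}, and it also excludes wasted resources by a counting argument.
Its blockers choose between splitting and concentrating two resources, and their interaction with guards resembles the pairs in our Section~\ref{sec:exact}.
Its reduction for non-uniform tie-breaking keeps dummy players on each battlefield, a role that our garrisons play under the uniform rule.
Its one-resource algorithm rests on results for player-specific congestion games~\cite{milchtaich,ackermann}.

The PCP theorem for PPAD was conjectured by Babichenko, Papadimitriou, and Rubinstein~\cite{BPR}, and a proof was recently given in~\cite{pcp}.
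We use the \PURE{} formulation from~\cite{fisher}.
The idea of applying it to Blotto games is due to~\cite{BGb}.
The class FIXP was introduced by Etessami and Yannakakis~\cite{EY}.
Performing arithmetic through the indifference conditions of small gadgets is a standard technique~\cite{DGP}, and Corollary~\ref{cor:algebraic} is a Blotto analogue of a theorem of Bubelis~\cite{bubelis} on three-player games.

\section{Model and Preliminaries}\label{sec:prelim}

A \emph{two-resource game} has $n\ge2$ players and $m$ battlefields.
Player $i$ has a rational value $v_{ij}\ge0$ for battlefield $j$, and we say that she \emph{values} $j$ if $v_{ij}>0$.
An action is a vector $a\in\{0,1,2\}^m$ whose entries sum to two.
So a player either \emph{doubles} on one battlefield or \emph{splits} over two, placing a \emph{single} on each.
If $k$ players tie for the largest allocation on a battlefield, each of them has share $1/k$ and all others have share $0$.
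In particular, an empty battlefield gives everyone share $1/n$.
A player's utility is the sum of her shares, weighted by her values.

\paragraph{Nash equilibrium and approximations.}
Players randomize independently.
The \emph{loss} of an action is the amount by which its expected utility falls short of that of a best response.
A mixed profile is an $\eps$-NE if every player's expected loss is at most $\eps$, and an $\eps$-WSNE if every action played with positive probability has loss at most $\eps$.
In an $\eps$-NE, the actions of a player that have loss at least $L$ have total probability at most $\eps/L$.
In the theorem statements, each player's values are divided by their sum, so utilities lie in $[0,1]$.
We call the values before this division \emph{raw}.

\paragraph{Net shares.}
It is convenient to subtract what a player would receive from a battlefield without using it.
Her \emph{net share} from $r$ resources is her share with $r$ resources minus her share with none.
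Let $\sigma=1-1/n$.
If $d$ opponents double on the battlefield and $e$ opponents place singles there, the net shares are
\begin{equation}\label{eq:net}
\begin{array}{c|ccc}
 & d=e=0 & d=0,\ e\ge1 & d\ge1\\ \hline
\text{single} & \sigma & 1/(1+e) & 0\\
\text{double} & \sigma & 1 & 1/(1+d)
\end{array}
\end{equation}
The \emph{gain} of an action is the value-weighted sum of its expected net shares.
It differs from the expected utility by a term that does not depend on the action, so we may compare actions by their gains.
An action is \emph{idle} if it uses no battlefield that the player values.
Idle actions have gain zero.

\paragraph{Computational problem.}
Values and $\eps$ are given in binary.
Each player has $O(m^2)$ actions, so mixed strategies are listed explicitly.
Computing an $\eps$-NE or an $\eps$-WSNE is in PPAD~\cite[Section~5]{BGa}, so for these problems we only need to prove hardness.

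\paragraph{Pure-Circuit.}
We use the following form of the problem.

\begin{definition}[\PURE{}~\cite{pure}]
An instance consists of variables and gates, possibly forming cycles.
The variables of a gate are distinct.
Every variable is an output of exactly one gate and an input of exactly one gate.
The task is to assign each variable $v$ a value $\val{v}\in\{0,1,\bot\}$ so that all gates are satisfied.
\begin{itemize}
\item A \NOR{} gate has one or two inputs and one output. If all inputs are $0$, the output must be $1$. If some input is $1$, the output must be $0$.
\item A \PURIFY{} gate has one input and two outputs. At least one output must be in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs must equal it.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Corollary~2.3]{pure}}]\label{thm:pc}
\PURE{} is PPAD-hard.
\end{theorem}

\begin{theorem}[{PCP for PPAD, \cite{pcp} with \cite[Theorem~2.2]{fisher}}]\label{thm:pcp}
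For some constant $\delta_0>0$, it is PPAD-hard to find an assignment that violates at most a $\delta_0$ fraction of the gates of a \PURE{} instance.
\end{theorem}

The choice of Boolean gates in these statements is immaterial.
A \textsc{Not}, \textsc{Or}, \textsc{And}, or \textsc{Nand} gate can be replaced by at most four \NOR{} gates that use each variable once, and it is satisfied whenever its replacements are.
This changes $\delta_0$ by a factor of at most four.

\section{Technical Overview}\label{sec:overview}

\subsection{Approximate equilibria}

\paragraph{Forts.}
Doubling in order to displace singles tends to be unstable, because the second resource is wasted once the singles leave.
Doubling against other doubles is stable.
A \emph{fort} is a battlefield with a \emph{garrison} of players who value nothing else.
The garrison players force one another to double.
For anyone else, a single on the fort is then worthless, while a double earns a predictable share.
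A fort is therefore an outside option that costs both resources.

\paragraph{Switches and gates.}
A \emph{switch} values one fort and two other battlefields, which we call \emph{open}.
The fort pays more than either open battlefield alone, so she either splits over both or doubles on the fort.
Her first open battlefield is the more valuable one, and competition there drives her to the fort.
She then also vacates the second one, which is the first battlefield of the next switch.
This implements \NOR{}.
The second battlefield has small value, so the next switch cannot reverse her decision.

The decision can be observed in two places, since the switch is absent from her second battlefield exactly when she is present at the fort.
We put an observer at each place.
The behavior of one is determined when her splitting probability is at least $1/4$, and that of the other when it is at most $1/4$.
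This implements \PURIFY{}.

\paragraph{Approximate NE.}
In an $\eps$-NE, the rare mistakes of many players can add up and disable a gate.
We show that the expected number of mistakes is $O(\eps n)$, including those provoked by other mistakes.
Only an $O(\eps)$ fraction of the gates can then fail, which Theorem~\ref{thm:pcp} tolerates.

\subsection{Exact equilibria}

Exact arithmetic requires gadgets whose outputs are not changed at all by being read.
We use pairs of players who play a form of matching pennies on one battlefield.
The \emph{owner} doubles there if the \emph{challenger} is likely to come, and the challenger comes if the owner is likely to split.
Each player's probability is thus set by the other's indifference condition.
In particular, competition on the owner's second battlefield affects the challenger's probability but not the owner's.
Connecting such pairs gives exact copying, addition, multiplication, and truncation.

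\section{Hardness of Approximate Equilibria}\label{sec:hard}

We begin with well-supported equilibria and then analyze the same game under the weaker notion.

\begin{theorem}\label{thm:wsne}
Computing a $(1/1400)$-WSNE of a two-resource game is PPAD-complete.
Hardness holds even if every player values at most three battlefields, every battlefield is valued by at most seven players, and the raw values come from a fixed finite set.
\end{theorem}

\begin{proof}
Take a \PURE{} instance with $N$ gates, and let $G(v)$ denote the gate that has $v$ as an input.
Every fort created below comes with five new garrison players, who have raw value $1008$ for that fort and value nothing else.
All other players are switches, of the three types in Table~\ref{tab:values}.

\begin{table}[htbp]
\centering
\begin{tabular}{l|ccc|cc}
type & first battlefield & second battlefield & fort & players valuing the fort & $w_i$\\ \hline
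inverter & 162 & 24 & 1008 & 6 & 168\\
relay & 140 & 60 & 1008 & 7 & 144\\
monitor & 143 & 24 & 1008 & 7 & 144
\end{tabular}
\caption{Raw values of a switch $i$. All her other values are zero. The number $w_i$ is $1008$ divided by the number of players who value her fort.}
\label{tab:values}
\end{table}

Create an open battlefield $F_G$ for every gate $G$.
For every variable $v$, create a switch $\sP^v$ whose second battlefield is $F_{G(v)}$.
Her type, first battlefield, and fort depend on the gate $G$ that outputs $v$.
\begin{itemize}
\item Let $G$ be a \NOR{} gate with output $v$. Then $\sP^v$ is an inverter with first battlefield $F_G$ and a new fort.
\item Let $G$ be a \PURIFY{} gate with outputs $v$ and $v'$. Create two more open battlefields $F'_G$ and $F''_G$. Add a relay $\sQ_G$ with first battlefield $F_G$, second battlefield $F'_G$, and a new fort. The player $\sP^v$ is an inverter with first battlefield $F'_G$ and a new fort. The player $\sP^{v'}$ is a monitor with first battlefield $F''_G$, and her fort is that of $\sQ_G$.
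\end{itemize}
We say that these switches \emph{belong to} $G$.
Finally, add further forts with their garrisons until $n\ge2000$.
Then $\sigma\ge0.9995$ and $N\le n\le2004N$.
Every player $i$ values exactly one fort, which we denote by $X_i$.
An open battlefield is valued by at most three players, with two for $F'_G$ and one for $F''_G$.
Each player's raw values sum to less than $1250$, so a $(1/1400)$-WSNE is an $\eps$-WSNE in raw units for some $\eps<0.9$.

The \emph{intended} actions are to double on one's own fort and, for a switch, to split over her two open battlefields.
Let $q_i$ be the probability that switch $i$ plays her intended split, and let $\eta=10^{-3}$.
We decode a profile by
\begin{equation}\label{eq:decode}
\val{v}=0\ \text{ if } q_{\sP^v}\le\eta,\qquad
\val{v}=1\ \text{ if } q_{\sP^v}\ge1-\eta,\qquad
\val{v}=\bot\ \text{ otherwise.}
\end{equation}

\paragraph{Analysis.}
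Call a double \emph{stray} if its player does not value the battlefield.
A stray double is an idle action.
Let $J_X$ be the expected number of stray doubles on fort $X$.
By~\eqref{eq:net}, a double has net share at least $\sigma/(1+d)$.
For player $i$ on $X_i$, the expectation of $d$ is at most $6+J_{X_i}$.
Jensen's inequality therefore gives, in every profile,
\begin{equation}\label{eq:fort}
\text{gain of $i$ from doubling on $X_i$}\ \ge\ \frac{1000}{7+J_{X_i}}.
\end{equation}
We also use two facts about fixed actions of a player's opponents.
\begin{itemize}
\item[(F1)] Doubling on her fort is always a best response for a garrison player. It beats every other action by at least $144$ if the fort has no stray double and some opponent has a resource there.
Indeed, if $d\ge1$, doubling gains at least $1008/7$ and other actions gain $0$. If $d=0$, doubling gains $1008$ and other actions gain at most $504$.
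\item[(F2)] An unintended action of switch $i$ gains at most $w_i-1$ from open battlefields, since it uses at most one of the two that she values. If a garrison player doubles on $X_i$, the action gains nothing from $X_i$. If in addition $X_i$ has no stray double, doubling on $X_i$ gains at least $w_i$.
\end{itemize}

\begin{lemma}\label{lm:intended}
In a raw $\eps$-WSNE with $\eps<0.9$, all players use only intended actions.
\end{lemma}
\begin{proof}
Let $I$ be the set of players who are idle with positive probability, and suppose that $I\ne\emptyset$.
For $i\in I$, the bound~\eqref{eq:fort} is at most $\eps$, so $J_{X_i}>7$.
There are at least $|I|/7$ distinct forts $X_i$ with $i\in I$, and hence $\sum_XJ_X>|I|$.
But only players in $I$ contribute to this sum, and each contributes at most one.
So $I=\emptyset$.

Consequently there are no stray doubles, and every garrison player always has a resource on her fort.
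By (F1), garrison players double with probability one.
By (F2), every unintended action of a switch then has loss at least $1$.
\end{proof}

Given the vector $q$, consider the profile in which each switch $i$ plays her intended split with probability $q_i$, and all players otherwise double on their forts.
Let $A_i(q)$ be the gain of $i$'s split minus the gain of her double in this profile.
Call $i$ \emph{responsive} if
\[
A_i(q)\ge0.9\ \Longrightarrow\ q_i\ge1-\eta
\qquad\text{and}\qquad
A_i(q)\le-0.9\ \Longrightarrow\ q_i\le\eta.
\]
The \emph{predecessors} of an inverter or a relay are the other players who value her first battlefield.

\begin{lemma}\label{lm:advantage}
The following hold for every $q$.
\begin{enumerate}
\item An inverter has $A_i\ge0.9$ if all her predecessors $k$ have $q_k\le\eta$, and $A_i\le-0.9$ if one of them has $q_k\ge1/4$.
\item A relay with predecessor $k$ has $A_i\ge0.9$ if $q_k\le\eta$, and $A_i\le-0.9$ if $q_k\ge1-\eta$.
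\item A monitor who shares her fort with relay $k$ has $A_i\ge0.9$ if $q_k\le1/4$, and $A_i\le-0.9$ if $q_k\ge1-\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Open battlefields receive only singles, and only from players who value them.
So the net share on the second battlefield lies in $[1/3,1]$, and in $[1/2,1]$ for a relay.
The expected net share on the first battlefield is at least $\sigma(1-2\eta)\ge0.997$ if all predecessors have $q_k\le\eta$.
It is at most $1-q_k/2$ for each predecessor $k$, and it equals $\sigma$ for a monitor.
Doubling gains $168$ for an inverter and $144+24q_k$ for a switch who shares her fort with switch $k$.
The two cases of each claim now give
\begin{align*}
\text{inverter:}\quad & A_i\ge162\cdot0.997+8-168>1.5, & A_i&\le162\cdot\tfrac78+24-168=-2.25,\\
\text{relay:}\quad & A_i\ge140\cdot0.997+30-168>1.5, & A_i&\le140\cdot0.501+60-144<-13,\\
\text{monitor:}\quad & A_i\ge143\cdot0.9995+8-150>0.92, & A_i&\le143+24-167.976<-0.97. \qedhere
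\end{align*}
\end{proof}

\begin{lemma}\label{lm:gate}
If all switches belonging to a gate $G$ are responsive, the assignment~\eqref{eq:decode} satisfies $G$.
\end{lemma}
\begin{proof}
If $G$ is a \NOR{} gate, the predecessors of its inverter are the players of its input variables, and Lemma~\ref{lm:advantage}(1) gives the claim.

Let $G$ be $(v,v')=\PURIFY(u)$ and write $r=q_{\sQ_G}$.
The only predecessor of $\sQ_G$ is $\sP^u$, and the only predecessor of $\sP^v$ is $\sQ_G$.
If $r\ge1/4$, then $\val{v}=0$ by part~(1) of Lemma~\ref{lm:advantage}.
If $r\le1/4$, then $\val{v'}=1$ by part~(3).
So one output is always in $\{0,1\}$.
If $\val{u}=0$, then $r\ge1-\eta$ by part~(2), and parts~(1) and~(3) give $\val{v}=\val{v'}=0$.
If $\val{u}=1$, then $r\le\eta$, and the same parts give $\val{v}=\val{v'}=1$.
\end{proof}

By Lemma~\ref{lm:intended}, a raw $\eps$-WSNE with $\eps<0.9$ coincides with the profile used to define $A_i(q)$.
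Every switch is therefore responsive, and by Lemma~\ref{lm:gate} all gates are satisfied.
Theorem~\ref{thm:pc} completes the proof.
\end{proof}

We now turn to ordinary approximate equilibria.

\begin{theorem}\label{thm:ne}
For some constant $\eps_0>0$, computing an $\eps_0$-NE of a two-resource game is PPAD-complete.
Hardness holds for the sparse games of Theorem~\ref{thm:wsne}, and also for games in which all values are positive.
\end{theorem}

\begin{proof}
We keep the game and the decoding above.

\begin{lemma}\label{lm:robust}
There is an absolute constant $C$ such that, for every $\eps$-NE of the constructed game, the assignment~\eqref{eq:decode} violates at most $C\eps N$ gates.
\end{lemma}
\begin{proof}
We work in raw units, which costs a factor of at most $1250$ in $C$.
We may assume $\eps\le10^{-4}$, since otherwise the claim is trivial for $C\ge10^4$.

\emph{Idle actions.}
Let $\iota_i$ be the probability that player $i$ is idle.
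By~\eqref{eq:fort},
\begin{equation}\label{eq:idle}
\iota_i\le\eps\,(7+J_{X_i})/1000.
\end{equation}
We have $\sum_XJ_X\le\sum_i\iota_i\le n$, and so $\sum_iJ_{X_i}\le7n$.
Summing~\eqref{eq:idle} over all players now yields $\sum_XJ_X\le\sum_i\iota_i\le\eps n$.
Call a fort \emph{calm} if $J_X\le10^{-3}$.
At most $7000\eps n$ players have a fort that is not calm.

\emph{Unintended actions.}
Let $\mu_i$ be the probability that $i$ plays an unintended action, and fix a calm fort $X$.
By~\eqref{eq:idle}, each of its garrison players is idle with probability at most $\eps$.
For each of them, the condition in (F1) thus holds with probability at least $1-10^{-3}-\eps\ge1/2$.
Her unintended actions have loss at least $72$, so $\mu_i\le\eps$.

Now let $i$ be a switch with $X_i=X$.
By (F2), doubling on $X$ gains at least $w_i(1-10^{-3}-\eps)\ge w_i-0.2$.
An unintended action gains at most $w_i-1+1008\eps\le w_i-0.8$.
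Hence $\mu_i\le2\eps$.
Adding the players whose forts are not calm, we obtain $\sum_i\mu_i\le7002\eps n$.

\emph{Responsiveness.}
Draw an action profile, and then replace each unintended action by the double on that player's fort.
The result is distributed as the profile that defines $A_i(q)$.
Let $D_j$ be the expected number of players whose allocation to battlefield $j$ changes.
One replacement affects at most three battlefields, so $\sum_jD_j\le21006\eps n$.
Call a switch \emph{clean} if $D_j\le10^{-4}$ for all three battlefields that she values.
As no battlefield is valued by more than seven players, at most $7\cdot10^4\cdot21006\,\eps n$ switches are not clean.

Let $i$ be clean.
Net shares lie in $[0,1]$, so the replacement changes her expected net shares on $j$ by at most $D_j$.
In the given $\eps$-NE, the gain of her split minus that of her double is therefore within $1250\cdot10^{-4}=1/8$ of $A_i(q)$.
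If $A_i(q)\le-0.9$, the split has loss more than $1/2$, so $q_i\le2\eps\le\eta$.
If $A_i(q)\ge0.9$, the double likewise has probability at most $2\eps$.
Moreover $\mu_i\le D_{X_i}\le10^{-4}$, because replacing her action always changes her allocation to $X_i$.
So in this case $q_i\ge1-2\eps-10^{-4}\ge1-\eta$.

Thus every clean switch is responsive.
Each switch belongs to one gate and $n\le2004N$, so Lemma~\ref{lm:gate} gives the claim.
\end{proof}

Let $\eps_1=\delta_0/C$, where we take $C$ to be a positive integer and $\delta_0\le1$ to be rational.
By Lemma~\ref{lm:robust} and Theorem~\ref{thm:pcp}, computing an $\eps_1$-NE of the constructed games is PPAD-hard.
Set $\eps_0=\eps_1/4$.
To make all values positive, replace each normalized value $v_{ij}$ by $(1-\eps_0)v_{ij}+\eps_0/m$.
The new utility is $1-\eps_0$ times the old one plus a term in $[0,\eps_0]$.
An $\eps_0$-NE of the new game therefore has expected losses at most $2\eps_0/(1-\eps_0)\le\eps_1$ in the old game.
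\end{proof}

Lemma~\ref{lm:robust} does not use Theorem~\ref{thm:pcp}, and neither do the remaining results of the paper.

\begin{corollary}\label{cor:poly}
For every fixed rational $\gamma>0$, computing an $n^{-\gamma}$-NE of a two-resource game is PPAD-complete.
\end{corollary}
\begin{proof}
Apply the construction to $K=(2CN)^{\lceil1/\gamma\rceil}$ disjoint copies of an instance with $N$ gates.
Since $n\ge K$, we have $n^{-\gamma}\le1/(2CN)$.
By Lemma~\ref{lm:robust}, at most $K/2$ of the $KN$ gates are violated.
So some copy is solved completely, and Theorem~\ref{thm:pc} applies.
\end{proof}

\begin{corollary}\label{cor:pure}
Deciding whether a two-resource game has a pure NE is NP-complete.
\end{corollary}
\begin{proof}
A pure profile can be checked against all deviations in polynomial time.
For hardness, we first show that the constructed game has a pure NE exactly when the circuit has a solution without $\bot$.
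A pure NE decodes to such a solution by the proof of Theorem~\ref{thm:wsne}.
Conversely, given such a solution, let everyone play intended actions with $q_{\sP^v}=\val{v}$ and $q_{\sQ_G}=1-\val{u}$, where $u$ is the input of $G$.
By Lemma~\ref{lm:advantage}, each switch plays the better of her intended actions.
By (F1) and (F2), no unintended action is profitable.

Now take a Boolean formula.
For each of its variables $z$, add the gates $(a,z)=\PURIFY(c)$, $b=\NOR(a)$, and $c=\NOR(b)$ with fresh $a,b,c$.
These allow both values of $z$.
Copy the variables with \PURIFY{} gates and compute the value $o$ of the formula with \NOR{} gates.
Finally, add $s_1=\NOR(o,s_3)$, $s_2=\NOR(s_1)$, and $s_3=\NOR(s_2)$.
These three gates can be satisfied without $\bot$ exactly when $o=1$.
So the game has a pure NE if and only if the formula is satisfiable.
\end{proof}

\section{Exact Equilibria and FIXP}\label{sec:exact}

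The class FIXP captures the search for fixed points of continuous maps that are given by circuits over $\{+,-,\times,\div,\max,\min\}$ with rational constants.
A reduction constructs its instance in polynomial time, and it recovers each coordinate of a solution as a rational affine function of one coordinate of the new solution.
Computing an exact NE of a three-player normal-form game is FIXP-complete~\cite{EY}.

\begin{theorem}\label{thm:fixp}
Computing an exact NE of a two-resource game is FIXP-complete.
\end{theorem}

Write $[z]_a^b=\min\{b,\max\{a,z\}\}$.
The main step is the following simulation.

\begin{lemma}\label{lm:simulation}
Let $P_1,\dots,P_s$ be nonconstant rational polynomials in $\xi=(\xi_1,\dots,\xi_s)$, given as lists of monomials with exponents in unary.
One can construct in polynomial time a two-resource game with $s$ designated actions such that, in every NE, their probabilities are $(1+\xi_k)/2$ for some solution of
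\[
\xi_k=\tr{P_k(\xi)},\qquad k=1,\dots,s.
\]
\end{lemma}

\begin{proof}
The game has $n\ge100$ players, so $\sigma\ge0.99$.
Each fort has five garrison players, who have value $1$ for it and value nothing else.
The other players form \emph{pairs} of an owner and a challenger.
A pair has a battlefield $M$ that is worth $2$ to both members and is valued by nobody else.
The owner also has value $c\in(0,1/10]$ for her \emph{port} $Z$.
The challenger also has value $y$ for her \emph{side battlefield} $W$ and value $f>0$ for a fort $X$.
There are two kinds of pairs.
\begin{itemize}
\item In a \emph{plain} pair, $f=21$ and $y=14/5$. The battlefield $W$ may also be the side battlefield of one other plain pair.
\item In a \emph{clipping} pair, $y\sigma>2$, and the challenger has value $1/(2\sigma)$ for a further battlefield $R$. Nobody else values $W$ or $R$.
\end{itemize}
A port is valued only by owners, at most three of them.
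A fort is valued by at most two challengers besides its garrison.

Some values depend on $\sigma$.
We therefore fix $n$ in advance, using a polynomial bound on the number of gadgets below.
We reach exactly $n$ players by adding one isolated fort whose garrison has the required size, which we make at least two.

\begin{lemma}\label{lm:exact-intended}
In every NE, garrison players double on their forts.
Each owner splits over $\{M,Z\}$ or doubles on $M$.
Each challenger splits over $\{M,W\}$, doubles on $X$, or, in a clipping pair, splits over $\{R,W\}$.
\end{lemma}
\begin{proof}
Doubling on a valued battlefield always has positive gain.
So nobody is idle, and there are no stray doubles.
Every garrison player thus meets an opponent on her fort, and by~\eqref{eq:net} she strictly prefers to double.
Singles on forts are now worthless.
A plain challenger gains at least $21/7=3$ by doubling on $X$, and at most $14/5$ from any action not listed for her.

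An owner gains at least $1$ by doubling on $M$, and at most $c$ from an action that avoids $M$.
Hence nobody doubles on a port, and a single on a port has positive net share.
Splitting over $\{M,Z\}$ is therefore strictly better for the owner than any other split that contains $M$.

Consider a clipping challenger.
No opponent doubles on $W$ or $R$.
If one of her resources were on a battlefield that she does not value, moving it to an unused one of $W$ and $R$ would be profitable.
So no player in the game uses a battlefield that she does not value.
The split $\{R,W\}$ then gains exactly $y\sigma+1/2$.
A single on $M$ gains at most $1$, since the owner is always there.
Each remaining unlisted action thus gains at most $\max\{2,y\sigma\}=y\sigma$ and is not played.
\end{proof}

Fix an NE and a pair.
Let $q$ be the probability that the owner splits, and let $t$ be the probability that the challenger plays $\{M,W\}$.
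Let $h_Z$ be the owner's expected net share from a single on $Z$.
Let $h_W$ and $h_X$ be the challenger's expected net shares from a single on $W$ and a double on $X$.
Against one or two opponents who place singles with probabilities $p$ and $p'$, a single has expected net share
\[
\ell(p)=\sigma-(\sigma-\tfrac12)p,
\qquad
\ell(p,p')=\sigma-(\sigma-\tfrac12)(p+p')+(\sigma-\tfrac23)pp',
\]
respectively.
If $W$ is shared with a plain challenger who splits with probability $t'$, then $h_W=\ell(t')$.
If $X$ is shared with such a challenger, then $h_X=1/7+t'/42$.
Without a second challenger, these shares are $\sigma$ and $1/6$.
In all cases $h_X\in[1/7,1/6]$ and $h_Z\in[1/3,1]$.

\begin{lemma}\label{lm:pair}
A plain pair satisfies $t=c\,h_Z$ and $q=21h_X-\frac{14}{5}h_W$.
A clipping pair satisfies $q=\cl{fh_X-y\sigma}$.
\end{lemma}
\begin{proof}
For the owner, the gain of splitting minus that of doubling is $c\,h_Z-t$.
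For the challenger, a single on $M$ gains $q$.
So the gain of $\{M,W\}$ minus that of her best other listed action is $q-\theta$, where
\[
\theta=21h_X-\tfrac{14}{5}h_W\quad\text{(plain)},
\qquad
\theta=\max\{\tfrac12,\,fh_X-y\sigma\}\quad\text{(clipping)}.
\]
In both cases $\theta>0$.
If $t>c\,h_Z$, then $q=0<\theta$, which forces $t=0$, a contradiction.
Hence $t\le c\,h_Z\le1/10$ in every pair.
Since $t<1$, we have $q\le\theta$.
If $q<\theta$, then $t=0<c\,h_Z$, which forces $q=1$.
Thus $q=\min\{1,\theta\}$.

In a plain pair, $h_W\ge\ell(1/10)\ge0.94$, so $\theta\le3.5-2.8\cdot0.94<1$.
Then $q=\theta<1$.
The owner doubles with positive probability, and so $t\ge c\,h_Z$.
\end{proof}

\paragraph{Gadgets.}
A gadget consists of \emph{reading} pairs, which are plain, and \emph{writing} pairs.
A \emph{signal} is the probability $q$ of a writing pair.
We send it to a reading pair by identifying the ports of the two pairs.
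Each signal is sent to at most one reading pair, and each reading pair receives one or two signals.
By Lemma~\ref{lm:pair}, a reading pair has $t=c\,\ell(p)$ or $t=c\,\ell(p,p')$, where $p$ and $p'$ are the signals it receives.
Unless stated otherwise, $c=1/10$ and pairs share no side battlefields or forts.

\emph{Copy.}
Pair $0$ reads $p$.
Plain writing pair $1$ shares its side battlefield with pair $0$, and plain writing pair $2$ shares its fort with pair $0$.
With $t_0=\ell(p)/10$, the outputs are
\[
q_1=\tfrac72-\tfrac{14}{5}\ell(t_0),\qquad q_2=3+\tfrac12t_0-\tfrac{14}{5}\sigma.
\]
Both are nonconstant affine functions of $p$.

\emph{Sum.}
Pairs $1$ and $2$ read $p_1$ and $p_2$.
A plain writing pair shares its side battlefield with pair $1$ and its fort with pair $2$.
With $t_k=\ell(p_k)/10$, the output is
\[
3+\tfrac12t_2-\tfrac{14}{5}\ell(t_1)=\gamma_0+\gamma_1p_1+\gamma_2p_2,
\]
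where the $\gamma_k$ are rationals that depend only on $n$, and $\gamma_1,\gamma_2\ne0$.

\emph{Clip.}
Let $\alpha$ and $\beta>0$ be rational, and put
\[
f=\max\{420\beta,\ 7\alpha+21\},\qquad c=\frac{42\beta}{f}\le\frac1{10},\qquad y\sigma=\frac f7-\alpha\ge3.
\]
A reading pair with port value $c$ shares its fort with a clipping writing pair that has values $f$ and $y$.
Let $h$ be $\ell(p)$ or $\ell(p,p')$, according to the number of signals received.
The output is
\[
\cl{f\left(\tfrac17+\tfrac{ch}{42}\right)-y\sigma}=\cl{\alpha+\beta h}.
\]

These identities hold in every NE, for all input signals in $[0,1]$, and regardless of where the outputs are sent.
The gadgets can therefore be connected in cycles.

\paragraph{Arithmetic.}
Since $\ell(p)$ is affine and strictly decreasing, Clip computes $\cl{\alpha+\beta p}$ for any rational $\alpha$ and $\beta<0$.
For $\beta>0$, we first compute $1-p/2\in[1/2,1]$ and then apply Clip again.

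To compute $\cl{\alpha+\beta_1p_1+\beta_2p_2}$ with $\beta_1,\beta_2\ne0$, put $\rho=\frac14\min_k|\gamma_k/\beta_k|$.
The signals $3/4+\rho\beta_kp_k/\gamma_k$ lie in $[1/2,1]$, so they can be computed without truncation.
Sum maps them to a known constant plus $\rho(\beta_1p_1+\beta_2p_2)$, and a one-input map finishes the computation.
Longer affine combinations are accumulated term by term, omitting terms with coefficient zero.
Each partial sum $S$ is stored as $3/4+S/(4\sum_k|\beta_k|)$, so only the last step can truncate.

We encode a number $\zeta\in[0,1]$ by the signal $p=(1+\zeta)/2$.
The preceding paragraph then provides affine combinations of encoded numbers, truncated to $[0,1]$.
Copy, followed by the inverses of its two affine maps, duplicates an encoded number.
To multiply numbers $\zeta$ and $\zeta'$ with signals $p$ and $p'$, duplicate both and use Clip to compute $1/2+\ell(p,p')/2\in[1/2,1]$.
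As $\sigma\ne2/3$, the signal $(1+\zeta\zeta')/2$ is an affine combination of this signal, $p$, and $p'$.

Now build an acyclic network that takes encodings of $\xi_1,\dots,\xi_s$, duplicates them as needed, computes the monomials, and outputs encodings of $\tr{P_k(\xi)}$.
Then use its $k$th output as its $k$th input, and designate the split of the owner who writes this signal.
The signal comes from Clip, so it lies in $[1/2,1]$ and encodes some $\xi_k\in[0,1]$.
The identities above show that $\xi_k=\tr{P_k(\xi)}$ for every $k$.
The number of gadgets is at most a constant times the input length, independently of $n$.
Each value arises from the coefficients of a single step and from $\sigma$ by a constant number of arithmetic operations and comparisons, so it has polynomial bit length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixp}]
Each player has polynomially many actions.
The expected utility of each action has a polynomial-size arithmetic circuit, by dynamic programming over the number of tied opponents~\cite[Section~5]{BGa}.
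So Nash's map~\cite{nash}, whose fixed points are exactly the equilibria, has a polynomial-size circuit.
This proves membership.

For hardness, take a three-player game with rational payoffs $\pi_i$.
Introduce a variable $\lambda_i$ for each player $i$ and a variable $\xi_{ia}$ for each of her actions $a$.
Define
\[
U_{ia}(\xi)=\frac12+\kappa\sum_{a_{-i}}\pi_i(a,a_{-i})\prod_{k\ne i}\xi_{ka_k},
\]
where $\kappa=1/(4+4L)$ and $L$ is the sum of the absolute values of all payoffs.
Then $0<U_{ia}<1$ on the unit cube.
Apply Lemma~\ref{lm:simulation} to the system
\[
\xi_{ia}=\tr{\xi_{ia}+U_{ia}(\xi)-\lambda_i},
\qquad
\lambda_i=\tr{\lambda_i+\textstyle\sum_a\xi_{ia}-\frac12}.
\]
Consider any solution.
If $\sum_a\xi_{ia}>1/2$, then $\lambda_i=1$ and so $\xi_{ia}=0$ for all $a$, a contradiction.
If $\sum_a\xi_{ia}<1/2$, then $\lambda_i=0$ and so $\xi_{ia}=1$ for all $a$, again a contradiction.
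Thus $2\xi$ is a mixed profile.
As $\xi_{ia}<1$, the first equation gives $U_{ia}\le\lambda_i$, with equality when $\xi_{ia}>0$.
But $U_{ia}$ equals $1/2$ plus $\kappa/4$ times the expected payoff of $a$ in the profile $2\xi$.
So $2\xi$ is an NE.
Its coordinates are $4q-2$, where $q$ is the probability of the corresponding designated action.
\end{proof}

\paragraph{Irrational equilibria.}
The simulation also forces any prescribed algebraic number into all equilibria.

\begin{corollary}\label{cor:algebraic}
For every real algebraic number $\omega$, there are rationals $r\ne0$ and $r'$ and a two-resource game with rational values in which a designated action has probability $r\omega+r'$ in every NE.
In particular, some such games have no rational NE.
\end{corollary}
\begin{proof}
Let $g$ be the minimal polynomial of $\omega$.
Choose rationals $a<\omega<b$ such that $g$ has no other root in $[a,b]$.
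The root is simple, so $g$ changes sign there.
Let $P(\xi)=\xi+\tau\,g(a+(b-a)\xi)$, where the rational $\tau$ is chosen so that $\tau g(a)>0$ and $P$ is nonconstant.
Then $P(\xi)>\xi$ to the left of $\xi^*=(\omega-a)/(b-a)$ in $[0,1]$, and $P(\xi)<\xi$ to its right.
So $\xi^*$ is the only solution of $\xi=\tr{P(\xi)}$, and Lemma~\ref{lm:simulation} applies.
\end{proof}

\section{Conclusion and Open Problems}

Under uniform tie-breaking, multiplayer Blotto games with player-specific values become hard exactly when the budget increases from one to two.
With one resource, a pure equilibrium exists and is easy to find.
With two, approximate equilibria are PPAD-complete at constant accuracy, exact equilibria are FIXP-complete, and the existence of a pure equilibrium is NP-complete.

We have not optimized the constant $1/1400$, and the best accuracy attainable in polynomial time is unknown.
Our switches value three battlefields, and we do not know the complexity of two-resource games in which every player values at most two.
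Our constructions also use values of different sizes, so the case in which all raw values are $0$ or $1$ is not covered.

\end{document}
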